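\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[2]{|#1\rangle\!\langle #2|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{A short proof of the optimal bound on bounded-round quantum communication complexity of disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that every $r$-round quantum protocol for disjointness on $n$ bits communicates $\Omega(n/r)$ qubits, even with prior entanglement. Braverman, Garg, Ko, Mao and Touchette \cite{BGKMT} proved this up to a factor of $\log^8 r$, and Yao and Zhou \cite{YZ} recently removed that factor. Both proofs move a little probability onto intersecting inputs and must then control how the information responds. We avoid this step by following one matrix entry of one operator through the protocol. The only fact we take from quantum information theory is that $|H(C|B)|\le \ln\dim C$. As corollaries, we recover Razborov's $\Omega(\sqrt n)$ bound and the $\Omega(1/r)$ bound on the quantum information complexity of AND.
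\end{abstract}

\tableofcontents

\section{Introduction}

We give a short, self-contained proof of the optimal lower bound for quantum protocols that solve disjointness in a limited number of rounds. In quantum communication complexity \cite{Yao}, Alice holds $x$, Bob holds $y$, and they exchange qubits in order to compute $f(x,y)$. In the disjointness problem $DISJ_n$, the inputs are $x,y\in\{0,1\}^n$, and the answer is $1$ exactly when no coordinate has $x_i=y_i=1$.

Randomized protocols for this problem need $\Omega(n)$ bits \cite{KS,Raz92}. Quantum protocols based on search need only $O(\sqrt n)$ qubits \cite{BCW,AA}, and Razborov \cite{Raz03} showed that this cannot be improved. The saving depends on interaction. For $r\le\sqrt n$, running the protocol of \cite{AA} in parallel on blocks of about $r^2$ coordinates takes $r$ rounds and $O(n/r)$ qubits. Jain, Radhakrishnan and Sen \cite{JRS} proved a lower bound of $\Omega(n/r^2)$. The main theorem of Braverman, Garg, Ko, Mao and Touchette \cite{BGKMT} raised it to $\Omega(n/(r\log^8 r))$, and Yao and Zhou \cite{YZ} reached $\Omega(n/r)$. We prove the theorem in this last form.

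\smallskip
\noindent{\bf Theorem A.} (Theorem~\ref{thm:main}, rephrased) {\em Every $r$-round quantum protocol for $DISJ_n$ with error $1/3$ communicates $\Omega(n/r)$ qubits, whatever entanglement the players share.}
\smallskip

Like their classical model \cite{BJKS}, all three earlier proofs pass through the AND of two bits. They show that a protocol for AND must reveal some information even when the input $(1,1)$ never occurs. In \cite{BGKMT,YZ}, information is measured by Touchette's quantum information cost \cite{Tou}. The argument of \cite{BGKMT} is indirect and rests on Sherstov's strong direct product theorem \cite{She}. Its authors asked for a direct one, which was first given in \cite{YZ}. We do not need quantum information cost for Theorem~A, but one more paragraph recovers the optimal bound on it.

\smallskip
\noindent{\bf Theorem B.} (Corollary~\ref{cor:qic}, rephrased) {\em Every $r$-round quantum protocol for AND with worst-case error $1/3$ has quantum information cost $\Omega(1/r)$ under the prior $1/3,1/3,1/3,0$.}
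\smallskip

Both statements appear in \cite{YZ}. Our contribution is the proof.

\section{Proof overview and discussion}

\paragraph{High-level strategy.} We run a protocol for AND on the uniform superposition of the inputs $00,01,10$, and also on their uniform mixture. Call the states of the two runs $\sigma$ and $\rho$. We charge each message the amount by which it changes the relative entropy of $\sigma$ and $\rho$ on Bob's registers. The proof then has two steps.
\begin{enumerate}
\item A protocol for $DISJ_n$ that sends $c$ qubits gives a protocol for AND of cost $O(c/n)$. This is a telescoping sum, in which the $n$ coordinates change from superposition to mixture one at a time.
\item Every $r$-round protocol for AND with small constant error has cost $\Omega(1/r)$.
\end{enumerate}

For the second step, let $W$ be the operator on Bob's registers that solves $\sigma W+sW\rho=\sigma$, for a suitable $s\in[1,2]$. If the states commuted, $W$ would be $\sigma/(\sigma+s\rho)$, Bob's posterior probability of being in the first run. Let $\ket{\psi_{xy}}$ be the global state on input $(x,y)$. We follow the number
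\[
\Phi=\bra{\psi_{11}}W\ket{\psi_{10}}.
\]
On Bob's side, the two runs differ only in the coherence between the inputs $00$ and $01$, so $W$ has a part that flips $y$. At the start Bob knows nothing about $x$. The same part therefore connects $10$ to $11$, and $\Phi$ is at least a positive constant. At the end Alice can tell $10$ from $11$. No bounded operator of Bob's can then connect them, and $\Phi$ is small. Local operations do not change $\Phi$, and a message of cost $\delta$ changes it by $O(\sqrt\delta)$ on average over $s$. Hence the costs of the messages satisfy $\sum_t\sqrt{\delta_t}=\Omega(1)$, and Cauchy--Schwarz gives $\sum_t\delta_t=\Omega(1/r)$.

\subsection*{Discussion and open problems}

The proofs in \cite{BGKMT} and \cite{YZ} both put a small mass $w$ on the input $(1,1)$. In \cite{BGKMT}, this is part of a reduction from AND back to disjointness. That reduction is followed by amortized compression, a reduction from worst-case to average-case inputs, and the direct product theorem.

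The closest earlier work is \cite{YZ}. There, a potential is built from the resolvent formula for relative entropy, and its increments are shown to be stable along a path of purified inputs leading to the perturbed prior. Its total growth is bounded below by aligning the final states locally and expanding a four-dimensional expression in $\sqrt w$. The passage to disjointness is quoted from \cite{BGKMT}, where it uses additivity of information cost and a minimax argument.

We share the first ingredient of \cite{YZ}, namely the resolvent formula and the fact that the loss under a partial trace is a squared distance. This is Lemma~\ref{lem:gap}, which we prove in full. The later steps are not needed. The state $\ket{\psi_{11}}$ enters our estimate for a message only as a unit vector, so the prior is never perturbed and no stability theorem is required. The final value of $\Phi$ is small by correctness and a norm bound, so there is nothing to align or expand. Our cost involves only Bob's side and one fixed pair of input states, so the reduction takes a few lines.

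To our knowledge, the use of $\Phi$ as a progress measure is new. The ideas around it are not. Running a protocol on superposed inputs goes back to Cleve, van Dam, Nielsen and Tapp \cite{CDNT}. Charging for what one player learns and forgets follows Lauri\`ere and Touchette \cite{LT}. Our reduction is a variant of those in \cite{BJKS,JRS,Tou}. Following an inner product between two runs is the pattern of the adversary method \cite{Amb}. A local operator that switches one player's input is also central to \cite{JRS}. There it comes from Uhlmann's theorem, and each round pays for all the information held at that time. Here each round pays only for the change, which accounts for the gain from $1/r^2$ to $1/r$.

The paper \cite{BGKMT} also shows that generalized discrepancy bounds the quantum information complexity of every boolean function from below. We bypass that theorem and do not reprove it.

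\begin{openproblem}
Can the generalized discrepancy bound on quantum information complexity be proved with a progress measure like $\Phi$?
\end{openproblem}

\section{Preliminaries}

\subsection{Quantum Information Theory}

All registers are finite-dimensional. We write $\rho_K$ for the marginal of a state $\rho$ on $K$, and we let an operator on $K$ act as the identity on other registers. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix, and $M\le N$ means that $N-M$ is positive semidefinite. Entropy, conditional entropy and relative entropy are measured in nats:
\[
H(K)_\rho=-\Tr\rho_K\ln\rho_K,\qquad H(C|B)=H(BC)-H(B),\qquad D(\sigma\|\rho)=\Tr\sigma(\ln\sigma-\ln\rho).
\]
Logarithms are taken on supports, and the support of $\sigma$ will always lie in that of $\rho$. Subadditivity and the Araki--Lieb inequality give the standard bound (see \cite{Wat})
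\begin{equation}\label{eq:dim}
|H(C|B)|\le\ln\dim C.
\end{equation}

\subsection{Quantum Communication Model}

Alice and Bob receive their inputs in registers $X$ and $Y$, and they share an arbitrary pure state that does not depend on the inputs. Each may apply isometries to the registers he or she holds. In round $t=1,\dots,r$, one of them sends a register $C_t$ to the other. We write $A_t$ and $B_t$ for everything Alice and Bob hold while $C_t$ is in transit. The communication of a protocol $\Pi$ is $QCC(\Pi)=\sum_t\log_2\dim C_t$.

At the end, one player measures an output qubit. Our functions are symmetric and either player may speak first, so we take this player to be Alice. A protocol has error $\epsilon$ if it is wrong with probability at most $\epsilon$ on every input, and $QCC^r(f,\epsilon)$ is the least communication of such an $r$-round protocol for $f$. This model includes that of \cite{BGKMT}.

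A protocol is \emph{safe} \cite{JRS} if $X$ and $Y$ stay with their owners and are used only as controls in the standard basis. The players can always copy their inputs and work on the copies, so safety costs no rounds, communication or error. Since a protocol consists of isometries, it can be run on any quantum state of $XY$. We use two states of a pair of qubits:
\[
\alpha=\kb{\alpha}{\alpha}\ \text{ with }\ \ket\alpha=\frac{\ket{00}+\ket{01}+\ket{10}}{\sqrt3},
\qquad
\mu=\frac{\kb{00}{00}+\kb{01}{01}+\kb{10}{10}}{3}.
\]

\section{Properties of Relative Entropy}

In this section, $\sigma$ and $\rho$ are any two states with $\sigma\le2\rho$. Their marginals then satisfy the same inequality.

\begin{definition}\label{def:W}
Let $\sigma_K=\sum_jp_jP_j$ and $\rho_K=\sum_kq_kQ_k$ be spectral decompositions, with zero eigenvalues omitted. For $s>0$, put
\[
W_K=W_K(s)=\sum_{j,k}\frac{p_j}{p_j+sq_k}\,P_jQ_k.
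\]
\end{definition}

The support of $\sigma_K$ lies in that of $\rho_K$, so $\sum_{j,k}p_jP_jQ_k=\sigma_K$. Therefore
\begin{equation}\label{eq:W}
\sigma_KW_K+sW_K\rho_K=\sigma_K.
\end{equation}

\begin{lemma}\label{lem:norm}
If $s\ge1$, then $\|W_K\|\le1$.
\end{lemma}

\begin{proof}
We drop the subscript $K$. Let $\lambda=\|W\|$, which is positive by \eqref{eq:W}. Take unit singular vectors with $W\ket b=\lambda\ket a$ and $\bra aW=\lambda\bra b$. By \eqref{eq:W},
\[
\lambda\big(\bra a\sigma\ket a+s\bra b\rho\ket b\big)=\bra a\sigma\ket b
\le\tfrac12\bra a\sigma\ket a+\tfrac12\bra b\sigma\ket b
\le\bra a\sigma\ket a+s\bra b\rho\ket b.
\]
The right side is positive, because $\ket a$ lies in the range of $W$ and hence in the support of $\sigma$.
\end{proof}

The next lemma says that if discarding a register loses little relative entropy, then it changes $W$ little. The argument comes from Petz's proof of monotonicity \cite{Petz}, made quantitative by Carlen and Vershynina \cite{CV}. An equivalent computation is the starting point of \cite[Section~3]{YZ}.

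\begin{lemma}\label{lem:gap}
Let $\sigma\le2\rho$ be states on $BC$, and let $E(s)=W_{BC}(s)-W_B(s)\otimes I_C$. Then
\[
\int_0^\infty\Tr\big(E(s)^\dagger E(s)\rho\big)\,ds\ \le\ D(\sigma\|\rho)-D(\sigma_B\|\rho_B).
\]
\end{lemma}

\begin{proof}
For $K=B$ or $K=BC$, the numbers $m_{jk}=p_j\Tr(P_jQ_k)$ are nonnegative and sum to $1$. In terms of them,
\[
D(\sigma_K\|\rho_K)=\sum_{j,k}m_{jk}\ln\frac{p_j}{q_k},
\qquad
F_K(s):=\Tr(W_K^\dagger\sigma_K)=\sum_{j,k}m_{jk}\,\frac{p_j}{p_j+sq_k}.
\]
For $p,q>0$ we have $\int_0^\infty\big(\frac p{p+sq}-\frac1{1+s}\big)\frac{ds}s=\ln\frac pq$, since $\ln\frac{1+s}{p+sq}$ is an antiderivative. Thus $D(\sigma_K\|\rho_K)=\int_0^\infty\big(F_K(s)-\frac1{1+s}\big)\frac{ds}s$, and
\begin{equation}\label{eq:int}
D(\sigma\|\rho)-D(\sigma_B\|\rho_B)=\int_0^\infty\big(F_{BC}(s)-F_B(s)\big)\frac{ds}s.
\end{equation}

Now fix $s$. On operators on $BC$, consider the Hermitian form
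\[
\langle M,N\rangle=\Tr(M^\dagger\sigma N)+s\Tr(M^\dagger N\rho).
\]
Equation \eqref{eq:W} for $BC$ says that $\langle M,W_{BC}\rangle=\Tr(M^\dagger\sigma)$ for every $M$. Hence $\langle W_{BC},W_{BC}\rangle=F_{BC}$ and $\langle W_B,W_{BC}\rangle=F_B$. Tracing out $C$ and using \eqref{eq:W} for $B$ gives $\langle W_B,W_B\rangle=F_B$ as well. Expanding the square,
\[
F_{BC}-F_B=\langle E,E\rangle\ge s\Tr(E^\dagger E\rho).
\]
Substituting this into \eqref{eq:int} proves the lemma.
\end{proof}

\section{Reduction from DISJ to AND}

\begin{definition}\label{def:cost}
Let $\pi$ be a safe $r$-round protocol for AND. At any moment, let $\sigma$ denote its global state when run on $\alpha$, and $\rho$ its global state when run on $\mu$. Define
\[
\cost(\pi)=\sum_{t=1}^r\big(H(C_t|B_t)_\rho-H(C_t|B_t)_\sigma\big).
\]
The conditioning is on Bob's registers in every round, whoever sends the message.
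\end{definition}

\begin{lemma}\label{lem:reduction}
If $\Pi$ is a safe $r$-round protocol for $DISJ_n$ with error $\epsilon$, then there is a safe $r$-round protocol $\pi$ for AND with error $\epsilon$ and
\[
\cost(\pi)\le\frac{2\ln2}{n}\,QCC(\Pi).
\]
\end{lemma}

\begin{proof}
For $0\le i\le n$, let $h_i$ be the value of $\sum_tH(C_t|B_t)$ when $\Pi$ is run on $\mu^{\otimes i}\otimes\alpha^{\otimes(n-i)}$. Here the $j$th factor occupies the $j$th coordinates $X_jY_j$ of the inputs. By \eqref{eq:dim}, $h_n-h_0\le2\ln2\cdot QCC(\Pi)$. So some $i\ge1$ has $h_i-h_{i-1}\le\frac{2\ln2}nQCC(\Pi)$.

In $\pi$, the players put their two input bits in coordinate $i$. The other coordinates, in the state $\mu^{\otimes(i-1)}\otimes\alpha^{\otimes(n-i)}$, are part of their prior entanglement. Alice holds a register purifying these coordinates and never touches it. They run $\Pi$, and Alice negates the answer. Bob's registers and the messages are exactly those of $\Pi$, so $\cost(\pi)=h_i-h_{i-1}$.

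Since $\Pi$ is safe, so is $\pi$, and measuring the other coordinates in the standard basis at the start would not change the distribution of the answer. This measurement never produces the pair $11$. Hence $\pi$ computes AND with error $\epsilon$ on each of the four inputs.
\end{proof}

\section{Lower bound for AND}

\begin{lemma}\label{lem:and}
Every safe $r$-round protocol $\pi$ for AND with error $1/900$ has $\cost(\pi)\ge\frac1{675\,r}$.
\end{lemma}

\begin{proof}
At any moment, let $\ket{\psi_{xy}}$ be the global state on input $(x,y)$, including the registers $X$ and $Y$. With all indices ranging over $\{00,01,10\}$, the states in Definition~\ref{def:cost} are
\[
\sigma=\frac13\sum_{xy,\,x'y'}\kb{\psi_{xy}}{\psi_{x'y'}},\qquad\rho=\frac13\sum_{xy}\kb{\psi_{xy}}{\psi_{xy}}.
\]
Let $K$ be a set of registers that contains $Y$ but not $X$, and let $Z$ be the phase flip on $Y$. Since $\pi$ is safe, tracing out $X$ removes the terms of $\sigma$ with $x\ne x'$, and conjugating by $Z$ negates those with $y\ne y'$. Hence
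\begin{equation}\label{eq:pinch}
\rho_K=\tfrac12(\sigma_K+Z\sigma_KZ).
\end{equation}
In particular $\sigma_K\le2\rho_K$, so $W_K$ is defined. Also $Z$ commutes with $\rho_K$, so $\Tr\sigma_K\ln\rho_K=\Tr\rho_K\ln\rho_K$, that is, $D(\sigma_K\|\rho_K)=H(K)_\rho-H(K)_\sigma$. It follows that
\[
\cost(\pi)=\sum_t\big(D(\sigma_{B_tC_t}\|\rho_{B_tC_t})-D(\sigma_{B_t}\|\rho_{B_t})\big).
\]
Put $E_t=W_{B_tC_t}-W_{B_t}$ and $\delta_t(s)=\Tr(E_t^\dagger E_t\,\rho_{B_tC_t})\ge0$. By Lemma~\ref{lem:gap}, $\int_1^2\sum_t\delta_t(s)\,ds\le\cost(\pi)$. So we can fix $s\in[1,2]$ with
\begin{equation}\label{eq:s}
\sum_t\delta_t\le\cost(\pi).
\end{equation}
From now on, $K$ denotes all the registers that Bob currently holds, and
\[
\Phi=\bra{\psi_{11}}W_K\ket{\psi_{10}}.
\]

\medskip\noindent\emph{At the start.} Let $\theta$ be Bob's marginal of the shared state. Then $\sigma_K=\sigma_Y\otimes\theta$ and $\rho_K=\rho_Y\otimes\theta$, where
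\[
\sigma_Y=\frac13\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\rho_Y=\frac13\begin{pmatrix}2&0\\0&1\end{pmatrix}.
\]
The eigenvalues of $\theta$ cancel in Definition~\ref{def:W}, so $W_K$ is $W_Y$ tensored with the projector onto the support of $\theta$. This projector fixes the shared state, and so $\Phi=\bra1W_Y\ket0$. Applying both sides of \eqref{eq:W} for $Y$ to $\ket0$ gives
\[
\begin{pmatrix}2+2s&1\\1&1+2s\end{pmatrix}W_Y\ket0=\begin{pmatrix}2\\1\end{pmatrix},
\qquad\text{and hence}\qquad
\Phi=\frac{2}{4s+6+1/s}\ge\frac2{15}.
\]

\medskip\noindent\emph{Local operations.} An isometry of Alice's does not change $W_K$ and acts on other registers, so it preserves $\Phi$. An isometry $V$ of Bob's replaces each $\ket{\psi_{xy}}$ by $V\ket{\psi_{xy}}$. By Definition~\ref{def:W} it replaces $W_K$ by $VW_KV^\dagger$, so it also preserves $\Phi$.

\medskip\noindent\emph{Messages.} Sending $C_t$ leaves the global states unchanged and switches $K$ between $B_t$ and $B_tC_t$. Since $\kb{\psi_{10}}{\psi_{10}}\le3\rho$, the change in $\Phi$ has absolute value
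\[
\big|\bra{\psi_{11}}E_t\ket{\psi_{10}}\big|\le\big\|E_t\ket{\psi_{10}}\big\|\le\sqrt{3\delta_t}.
\]

\medskip\noindent\emph{At the end.} Let $P$ be the projector onto Alice's answer $1$. It commutes with $W_K$, so $W_K=W_KP+(I-P)W_K$. By Lemma~\ref{lem:norm} and correctness on the inputs $10$ and $11$,
\[
|\Phi|\le\big\|P\ket{\psi_{10}}\big\|+\big\|(I-P)\ket{\psi_{11}}\big\|\le\frac1{30}+\frac1{30}=\frac1{15}.
\]

\medskip
Altogether $\Phi$ moves by at least $1/15$. By Cauchy--Schwarz and \eqref{eq:s},
\[
\frac1{15}\le\sum_{t=1}^r\sqrt{3\delta_t}\le\sqrt{3r\cdot\cost(\pi)}.\qedhere
\]
\end{proof}

\section{Proof of the main result}

\begin{theorem}\label{thm:main}
For all $n,r\ge1$, we have $QCC^r(DISJ_n,1/3)=\Omega(n/r)$, with an absolute implied constant.
\end{theorem}

\begin{proof}
Let $\Pi$ be an $r$-round protocol with error $1/3$. The players keep their inputs, make $k$ copies of them, and run $\Pi$ independently on all the copies in parallel. Alice outputs the majority answer. For a large enough absolute constant $k$, this is a safe $r$-round protocol with error $1/900$ and communication $k\cdot QCC(\Pi)$. Lemmas~\ref{lem:reduction} and~\ref{lem:and} give
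\[
\frac1{675\,r}\le\frac{2\ln2}n\cdot k\cdot QCC(\Pi).\qedhere
\]
\end{proof}

\begin{corollary}
A protocol for $DISJ_n$ with error $1/3$ that sends exactly $r$ messages of dimension at least $2$ communicates $\Omega(n/r+r)$ qubits. In particular, every protocol with error $1/3$ communicates $\Omega(\sqrt n)$ qubits.
\end{corollary}

\begin{proof}
Messages of dimension $1$ can be omitted, and each of the others costs at least one qubit. Now use Theorem~\ref{thm:main} and $n/r+r\ge2\sqrt n$.
\end{proof}

We finish with Theorem~B, which uses three more textbook facts \cite{Wat}. Conditional entropy is concave in the state. Conditioning on more registers cannot increase it. For a pure state on $ABC$, we have $H(C|A)=-H(C|B)$.

The quantum information cost $QIC(\pi,\mu)$ of \cite{Tou,BGKMT} is half the sum, in bits, of the terms $I(C_t;R|S_t)=H(C_t|S_t)-H(C_t|S_tR)$. Here $R$ purifies the input $\mu$, and $S_t$ is whichever of $A_t,B_t$ belongs to the receiver. The state on $A_tB_tC_tR$ is pure, so
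\[
QIC(\pi,\mu)=\frac1{2\ln2}\sum_t\big(H(C_t|A_t)+H(C_t|B_t)\big),
\]
with the entropies evaluated in the run on $\mu$.

\begin{corollary}\label{cor:qic}
Every $r$-round protocol $\pi$ for AND with error $1/3$ has $QIC(\pi,\mu)=\Omega(1/r)$.
\end{corollary}

\begin{proof}
Form a safe protocol $\pi'$ with error $1/900$ from $k$ copies of $\pi$, as in Theorem~\ref{thm:main}. Let $\sigma,\rho,A_t,B_t,C_t$ refer to $\pi'$. By \eqref{eq:pinch} with the players exchanged, $\rho_{A_tC_t}$ is the average of $\sigma_{A_tC_t}$ and its conjugate by the phase flip on $X$. Purity of $\sigma$ and concavity therefore give
\[
-H(C_t|B_t)_\sigma=H(C_t|A_t)_\sigma\le H(C_t|A_t)_\rho.
\]
Mark the registers of the $j$th copy with a superscript $j$. Applying the chain rule and dropping conditioning registers gives $H(C_t|B_t)_\rho\le\sum_jH(C_t^j|B_t^j)_\rho$, and likewise for Alice. Under $\rho$, the marginal of each copy is a run of $\pi$ on $\mu$. With Lemma~\ref{lem:and}, we get
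\[
\frac1{675\,r}\le\cost(\pi')\le\sum_t\big(H(C_t|A_t)_\rho+H(C_t|B_t)_\rho\big)\le2k\ln2\cdot QIC(\pi,\mu).\qedhere
\]
\end{proof}

\end{document}
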